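\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}
\begin{center}
{\Large An elementary approach to the injectivity of $L^p(G)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Ramsden proved, for $1<p<\infty$, that a locally compact group $G$ is $(p,p)$-amenable whenever the $L^1(G)$-module $L^p(G)$ is injective, and that the converse holds for discrete groups. We give a short proof of this theorem in its strongest known form, in which $(p,p)$-amenability is identified with amenability. The proof starts from the definitions. It needs no theory of multi-norms, no criterion for weak compactness in $L^1$-spaces, and no fixed point theorem.
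\end{abstract}

\section{Introduction}
Let $G$ be a locally compact group, and take $1<p<\infty$. Convolution makes $L^p(G)$ a Banach left module over $L^1(G)$, and Dales and Polyakov \cite{DP} asked for which groups this module is injective. Amenability has long been known to be sufficient. In the other direction, Ramsden \cite{Ra} used multi-norms to define {\it $(p,q)$-amenability}, and proved as his main result \cite[Theorems 5.7 and 5.10]{Ra} that
$$
L^p(G)\text{ injective}\ \Rightarrow\ G\ (p,p)\text{-amenable}\,,\quad\text{with equivalence when $G$ is discrete}\,.
$$

Dales, Daws, Pham, and Ramsden \cite{DDPR} later showed that both conditions are equivalent to amenability. Their proof has three stages. Injectivity gives a functional on $L^\infty(G)$ with a multi-bounded orbit; multi-bounded subsets of $L^1$-spaces are shown to be relatively weakly compact; and the Ryll-Nardzewski theorem supplies an invariant mean. Racher \cite{Rac} proved, also by way of weak compactness, that $G$ is amenable as soon as it has a non-zero, reflexive, injective module. Weak compactness and the Ryll-Nardzewski theorem are again the tools in Pham's related combinatorial characterization of amenability \cite{Ph}.

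Here we give a direct proof of the implications
$$
L^p(G)\text{ injective}\ \Rightarrow\ G\text{ amenable}\ \Leftrightarrow\ G\ (p,q)\text{-amenable}\qquad(p\leq q<\infty)\,,
$$
and we recall the averaging argument which reverses the first arrow for discrete groups. Together these contain Ramsden's theorem. The statements are those of \cite{DDPR}; what is offered is a simpler proof. We do not treat Racher's general reflexive modules.

The idea is to construct no mean from the module, and instead to amplify the failure of amenability. If $G$ is not amenable, then the Hahn--Banach theorem gives finitely many functions whose average drops slightly when each is suitably translated. By multiplying such families together, we obtain functions $f_s$ with values in $[0,1]$ whose average is uniformly close to $1$, while the average of the translates $s\cdot f_s$ is uniformly close to $0$ (Lemma \ref{key}). A single average over signs shows that this is incompatible with injectivity. The first arrow above uses only Lemma \ref{key}, Proposition \ref{retract}, and Theorem \ref{main}.

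Several ingredients have earlier sources. The Hahn--Banach step is Dixmier's criterion \cite{Di}, and the amplification is of the kind familiar from Chernoff's bound and the tensor power trick. For discrete groups, Lemma \ref{key} is essentially Wysocza\'nski's characterization of amenability by Littlewood functions \cite{Wy}; see Remark \ref{littlewood}. The averaging over signs comes from \cite[Lemma 5.2]{DP} and \cite[Lemma 5.3]{Ra}, and the test vectors supported on disjoint translates of a small neighbourhood come from \cite[Theorem 5.7]{Ra}.

\section{Preliminaries}
\subsubsection*{Group algebras}
We write $E'$ for the dual of a Banach space $E$, and $p'$ for the index conjugate to $p$. Let $G$ be a locally compact group with identity $e$ and left Haar measure $m$. We identify $L^\infty(G)$ with $L^1(G)'$; inequalities in this space are understood locally almost everywhere. Translation is given by $(s\cdot f)(t)=f(s^{-1}t)$, and $G$ acts on $L^\infty(G)'$ so that $\la s\cdot f,s\cdot\Lambda\ra=\la f,\Lambda\ra$. A {\it mean} is a positive functional $\Lambda\in L^\infty(G)'$ with $\la 1,\Lambda\ra=1$, and $G$ is {\it amenable} if some mean is fixed by this action.

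For $1<p<\infty$, the module product on $L^p(G)$ is
$$
a\star x=\int_G a(t)\,t\cdot x\dd m(t)\qquad(a\in L^1(G),\ x\in L^p(G))\,.
$$
The algebra $L^1(G)$ has a bounded approximate identity $(e_\alpha)$ such that $e_\alpha\star x\to x$ for all $x\in L^p(G)$. We denote the point mass at $s$ by $\delta_s$. See \cite[\S3.3]{Da} for this background.

\subsubsection*{Banach homology}
Let $A$ be a Banach algebra. A morphism $T:X\to Y$ of Banach left $A$-modules is an {\it admissible monomorphism} if it has a bounded linear left inverse. A module $E$ is {\it injective} if, for every such $T$, each morphism $S:X\to E$ can be written as $S=R\circ T$ for some morphism $R:Y\to E$.

\subsubsection*{Multi-norms}
Only the definitions from \cite{Ra} are required. Let $E$ be a Banach space, and take $1\leq p\leq q<\infty$. For $\lambda\in(E')^n$ and $x\in E^n$, put
\begin{align*}
\mu_{p,n}(\lambda)&=\sup\Big\{\Big(\sum_{i=1}^n\abs{\la\lambda_i,\Phi\ra}^p\Big)^{1/p}:\Phi\in E'',\ \norm{\Phi}\leq1\Big\}\,,\\
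\norm{x}^{(p,q)}_n&=\sup\Big\{\Big(\sum_{i=1}^n\abs{\la x_i,\lambda_i\ra}^q\Big)^{1/q}:\lambda\in(E')^n,\ \mu_{p,n}(\lambda)\leq1\Big\}\,.
\end{align*}

\begin{definition}
The group $G$ is {\it $(p,q)$-amenable} if there is a mean $\Lambda\in L^\infty(G)'$ for which
$$
C_{p,q}(\Lambda):=\sup\big\{\norm{(s_1\cdot\Lambda,\ldots,s_n\cdot\Lambda)}_n^{(p,q)}:n\in\N,\ s_1,\ldots,s_n\in G\big\}<\infty\,.
$$
\end{definition}

An invariant mean $\Lambda$ has $C_{p,q}(\Lambda)\leq1$, because $(\sum_i\abs{\la\Lambda,\lambda_i\ra}^q)^{1/q}\leq\mu_{p,n}(\lambda)$ when $p\leq q$. Thus amenable groups are $(p,q)$-amenable.

\section{Notions of amenability}
\subsection{Amplifying non-amenability}

\begin{lemma}\label{key}
Let $G$ be a locally compact group which is not amenable, and take $\varepsilon>0$. Then there are a finite set $F\subset G$, numbers $c_s>0$ with $\sum_{s\in F}c_s=1$, and functions $f_s\in L^\infty(G)$ with $0\leq f_s\leq1$ $(s\in F)$, such that
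\begin{equation}\label{sep}
\sum_{s\in F}c_s f_s\geq1-\varepsilon\qquad\text{and}\qquad\sum_{s\in F}c_s\,(s\cdot f_s)\leq\varepsilon\,.
\end{equation}
\end{lemma}
\begin{proof}
For $r>0$, an {\it $r$-family} is a finite list of pairs $(s_i,g_i)_{i=1}^n$, where $s_i\in G$ (repetitions are allowed) and $g_i$ is positive and invertible in $L^\infty(G)$, such that
\begin{equation}\label{family}
\frac1n\sum_{i=1}^n\frac1{g_i}\leq r\qquad\text{and}\qquad\frac1n\sum_{i=1}^n s_i\cdot g_i\leq r\,.
\end{equation}

{\it There is an $r$-family for some $r<1$.} Let $H$ be the real linear span of the functions $h-s\cdot h$, where $s\in G$ and $h\in L^\infty(G)$ is real-valued. If the distance from $1$ to $H$ were $1$, then the Hahn--Banach theorem would give a mean vanishing on $H$, and this mean would be invariant. So some element of $H$ is at distance less than $1$ from $1$. After scaling it, we have $\sum_{i=1}^{n-1}(h_i-s_i\cdot h_i)\geq2$ for certain $s_i\in G$ and real-valued $h_i\in L^\infty(G)$. Put $s_n=e$ and $h_n=1-\sum_{i=1}^{n-1}h_i$. Then
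$$
\sum_{i=1}^n h_i=1\qquad\text{and}\qquad\sum_{i=1}^n s_i\cdot h_i\leq-1\,.
$$
Set $M=\max_i\norm{h_i}_\infty$ and $g_i=\exp(\eta h_i)$, where $0<\eta\leq1/M$. Since $\exp u\leq1+u+u^2$ for $\abs{u}\leq1$, both averages in \eqref{family} are at most $1-\eta/n+\eta^2M^2$. This is less than $1$ for small $\eta$.

{\it An $r$-family gives an $r^2$-family.} Consider the $n^2$ pairs formed by $s_{ij}=s_js_i$ and $g_{ij}=g_i\,(s_i^{-1}\cdot g_j)$. Applying each inequality in \eqref{family} twice, we obtain
\begin{align*}
\frac1{n^2}\sum_{i,j}\frac1{g_{ij}}&=\frac1n\sum_i\frac1{g_i}\;s_i^{-1}\cdot\Big(\frac1n\sum_j\frac1{g_j}\Big)\leq r^2\,,\\
\frac1{n^2}\sum_{i,j}s_{ij}\cdot g_{ij}&=\frac1n\sum_j s_j\cdot\Big(g_j\;\frac1n\sum_i s_i\cdot g_i\Big)\leq r^2\,.
\end{align*}

By iteration there is an $\varepsilon$-family $(s_i,g_i)_{i=1}^n$. Let $F=\{s_1,\ldots,s_n\}$. For $s\in F$, let $c_s$ be the proportion of indices $i$ with $s_i=s$, and let $f_s$ be the average of $\min\{g_i,1\}$ over these indices. Then \eqref{sep} follows from \eqref{family}, because $1-1/g_i\leq\min\{g_i,1\}\leq g_i$.
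\end{proof}

\begin{remark}\label{littlewood}
Suppose that $G$ is discrete, and set $c_s=0$ and $f_s=0$ for $s\notin F$. The kernel $(st,t)\mapsto c_s$ on $G\times G$ is the sum of the kernels $c_sf_s(t)$ and $c_s(1-f_s(t))$. By \eqref{sep}, the first has small row sums and the second has small column sums. So $c$ has norm $1$ in $\ell^1(G)$, but small norm as a Littlewood function. This is the connection with \cite[Theorem 1]{Wy}; see also \cite{GGMT}. We make no use of these results.
\end{remark}

\subsection{$(p,q)$-amenability}

\begin{proposition}\label{pq}
Let $G$ be a locally compact group, and take $1\leq p\leq q<\infty$. Then $G$ is $(p,q)$-amenable if and only if it is amenable.
\end{proposition}
\begin{proof}
One direction was noted in \S2. For the other, suppose that $G$ is not amenable, and let $\Lambda$ be any mean. Take $n\in\N$, and apply Lemma \ref{key} with $\varepsilon=1/(2n)$. Choose $s_1,\ldots,s_n\in F$ independently, each with distribution $(c_s)$, and put
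$$
u_j=s_j\cdot f_{s_j}\,,\qquad\lambda_j=u_j\prod_{i<j}(1-u_i)\qquad(1\leq j\leq n)\,.
$$
Then $\lambda_j\geq0$ and $\sum_j\lambda_j=1-\prod_j(1-u_j)\leq1$. Regarding the $\lambda_j$ as elements of $L^\infty(G)''$, we have
$\mu_{p,n}(\lambda)\leq\mu_{1,n}(\lambda)=\sup_{\abs{\alpha_j}\leq1}\|\sum_j\alpha_j\lambda_j\|_\infty\leq1$. Hence, by H\"older's inequality,
$$
\sum_{j=1}^n\la\lambda_j,s_j\cdot\Lambda\ra\leq n^{1-1/q}\,C_{p,q}(\Lambda)\,.
$$
Each factor $1-u_i$ has expectation $w=1-\sum_sc_s(s\cdot f_s)\geq1-\varepsilon$. By independence and the positivity of $\Lambda$, the $j^{\rm th}$ term on the left therefore has expectation
$$
\sum_{s\in F}c_s\big\la w^{j-1}(s\cdot f_s),s\cdot\Lambda\big\ra\geq(1-\varepsilon)^{j-1}\sum_{s\in F}c_s\la f_s,\Lambda\ra\geq(1-\varepsilon)^j\geq\frac12\,.
$$
Thus $C_{p,q}(\Lambda)\geq n^{1/q}/2$ for every $n$, and so $G$ is not $(p,q)$-amenable.
\end{proof}

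\section{Injectivity of $L^p(G)$}
Throughout this section, $1<p<\infty$, $A=L^1(G)$, and $E=L^p(G)$.

\subsection{An equivariant average}
We first restate injectivity in terms of translations.

\begin{proposition}\label{retract}
Suppose that $E$ is injective. Then there are a bilinear map $B:L^\infty(G)\times E\to E$ and a constant $C$ such that:\smallskip

{\rm(i)} $B(1,x)=x$ for $x\in E$;\smallskip

{\rm(ii)} $B(s\cdot f,s\cdot x)=s\cdot B(f,x)$ for $s\in G$, $f\in L^\infty(G)$, and $x\in E$;\smallskip

{\rm(iii)} $\norm{\sum_iB(f_i,x_i)}_p\leq C\esssup_{t\in G}\norm{\sum_if_i(t)x_i}_p$ for all finite families $(f_i)$ in $L^\infty(G)$ and $(x_i)$ in $E$.
\end{proposition}
\begin{proof}
Let $J=\B(A,E)$ be the module of bounded operators with the product $(a\cdot U)(b)=U(b\star a)$, and let $\Pi:E\to J$ be the morphism $\Pi(x)(b)=b\star x$. As $E$ is reflexive, $\Pi$ has a bounded linear left inverse: send $U$ to the weak limit of $U(e_\alpha)$ along a fixed ultrafilter refining the order filter. By injectivity, there is a morphism $R:J\to E$ with $R\circ\Pi=I_E$. Define
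$$
U_{f,x}(b)=\int_Gb(t)f(t^{-1})\,t\cdot x\dd m(t)\quad(b\in A)\,,\qquad B(f,x)=R(U_{f,x})\,.
$$
Then (i) holds because $U_{1,x}=\Pi(x)$, and (iii) holds with $C=\norm{R}$ because translations are isometric on $E$.

For $U\in J$ and $s\in G$, put $U^s(b)=U(b\star\delta_s)$. For each $a\in A$, we have $a\cdot U^s=(a\star\delta_s)\cdot U$, and so $a\star R(U^s)=a\star(s\cdot R(U))$. Letting $a$ run through $(e_\alpha)$, we see that $R(U^s)=s\cdot R(U)$. Now (ii) follows from
\[
U_{f,x}^{\,s}(b)=\int_Gb(t)f(s^{-1}t^{-1})\,(ts)\cdot x\dd m(t)=U_{s\cdot f,\,s\cdot x}(b)\,.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $G$ be a locally compact group, and take $1<p<\infty$. If the Banach left $L^1(G)$-module $L^p(G)$ is injective, then $G$ is amenable, and in particular $(p,p)$-amenable.
\end{theorem}
\begin{proof}
Let $B$ and $C$ be as in Proposition \ref{retract}, and assume that $G$ is not amenable. Given $\varepsilon>0$, take $F$, $c_s$, and $f_s$ from Lemma \ref{key}. Choose a compact neighbourhood $V$ of $e$ so small that the sets $sV$ $(s\in F)$ are pairwise disjoint. Set
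$$
x=m(V)^{-1/p}\chi_V\in L^p(G)\,,\qquad y=m(V)^{-1/p'}\chi_V\in L^{p'}(G)\,.
$$
These are unit vectors with $\la x,y\ra=1$. For each choice of signs $d\in\{-1,1\}^F$, put
$$
z_d=\sum_{s\in F}d_s\,c_s^{1/p}\,B(s\cdot f_s,s\cdot x)\,,\qquad y_d=\sum_{s\in F}d_s\,c_s^{1/p'}\,s\cdot y\,.
$$
Since the sets $sV$ are disjoint, $\norm{y_d}_{p'}=1$. For the same reason, (iii) and \eqref{sep} give
$$
\norm{z_d}_p\leq C\,\Big\|\sum_{s\in F}c_s(s\cdot f_s)^p\Big\|_\infty^{1/p}\leq C\varepsilon^{1/p}\,,
$$
where we have used $0\leq f_s\leq1$. When $\la z_d,y_d\ra$ is averaged over $d$, the off-diagonal terms cancel. By (ii), what remains is
$$
\sum_{s\in F}c_s\la B(s\cdot f_s,s\cdot x),s\cdot y\ra=\la B(f,x),y\ra\,,\quad\text{where}\quad f=\sum_{s\in F}c_sf_s\,.
$$
Hence $\abs{\la B(f,x),y\ra}\leq C\varepsilon^{1/p}$. Also $\norm{1-f}_\infty\leq\varepsilon$ by \eqref{sep}, and so (i) and (iii) give
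$$
1=\la B(f,x),y\ra+\la B(1-f,x),y\ra\leq C(\varepsilon^{1/p}+\varepsilon)\,.
$$
As $C$ does not depend on $\varepsilon$, this is a contradiction.
\end{proof}

\subsection{Discrete groups}

\begin{theorem}\label{discrete}
Let $G$ be a discrete group, and take $1<p<\infty$. Then the Banach left $\ell^1(G)$-module $\ell^p(G)$ is injective if and only if $G$ is $(p,p)$-amenable.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{main}. Suppose that $G$ is $(p,p)$-amenable. By Proposition \ref{pq} there is an invariant mean $\Lambda$, and we can use the classical averaging argument.

Let $T:X\to Y$ be a morphism with a bounded linear left inverse $\sigma$, and let $S:X\to E$ be a morphism. For $z\in Y$, the function
$$
u_z:G\to E\,,\qquad u_z(t)=t\cdot S\sigma(\delta_{t^{-1}}\cdot z)\,,
$$
is bounded by a constant multiple of $\norm{z}$. Since $E=\ell^{p'}(G)'$, we can define a bounded operator $R:Y\to E$ by
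$$
\la Rz,y\ra=\big\la\,t\mapsto\la u_z(t),y\ra,\ \Lambda\big\ra\qquad(y\in\ell^{p'}(G))\,.
$$
For $x\in X$, the function $u_{Tx}$ has the constant value $Sx$, and so $R\circ T=S$. Further, $u_{\delta_s\cdot z}(t)=s\cdot u_z(s^{-1}t)$, and so the invariance of $\Lambda$ gives $R(\delta_s\cdot z)=s\cdot Rz$. The point masses span a dense subspace of $\ell^1(G)$, and therefore $R$ is a morphism.
\end{proof}

\begin{remark}
Two further statements follow on quoting classical theorems, neither of which was used above.\smallskip

(i) If $G$ is amenable, then every dual Banach $L^1(G)$-module is injective (\cite{Jo}, \cite[VII.2.29]{He}). So Theorem \ref{discrete} extends to all locally compact groups, as in \cite{DDPR}.\smallskip

(ii) It is also shown in \cite{Ra} that $(p,p)$-amenability implies $(1,p)$-amenability, which in turn implies pseudo-amenability. The last term means that, given $\varepsilon>0$, each sufficiently large finite set $F\subset G$ admits a compact, non-null set $S$ with $m(FS)\leq\varepsilon\abs{F}m(S)$. Both implications follow from Proposition \ref{pq}, since in an amenable group F{\o}lner's condition \cite[Chapter 4]{Pa} provides such a set with $m(FS)\leq2m(S)$.
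\end{remark}

\end{document}
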